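\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{An exact sensitivity analysis for continuous exposures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a $p$-value become when unmeasured confounding of a given strength is allowed? For a continuous exposure and a continuous outcome, available answers are asymptotic, conservative, or limited to special designs such as pairs. We answer the question exactly under the marginal sensitivity model of Zhang (2025), in which a confounder changes the odds of two doses $a,a'$ by at most $\exp(\gamma|a-a'|)$. For every sample size, every set of doses and every arrangement increasing statistic of within-stratum ranks, the worst-case null distribution is obtained by replacing each outcome with $\gamma$ times the dose plus standard Laplace noise. The units may have arbitrary and different outcome distributions. The theorem extends to any model that bounds confounding by a monotone likelihood ratio family, including Tan's model for binary treatments and its ordinal version, and it yields distribution-free confidence limits for derivative effects. With continuous covariates, an error of $\eta$ in the estimated dose score is absorbed exactly by testing at $\gamma+2\eta$. When the generalized propensity score is known, we construct one rank test that attains the best Bahadur exponent and the largest design sensitivity among all valid tests.
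\end{abstract}

\section{Introduction}
\label{sec:intro}

An association between a dose and an outcome is evidence of an effect only to the extent that unmeasured confounding cannot account for it. A sensitivity analysis measures this extent. For matched pairs and a binary treatment, \citet{Rosenbaum1987} found one explicit null distribution that is the worst case allowed by his model, for a whole class of tests and at every sample size. Many exposures, such as pollution, income and price, are continuous. We ask whether an answer of the same form exists for them.

One line of work conditions on the unmeasured confounders and maximizes the $p$-value over their values. \citet{Rosenbaum1989} solves this problem for pairs with doses. \citet{ZSH2024} solve it for general matched sets with binary outcomes, and show that it is NP-hard in general for continuous outcomes. \citet{ZH2025} give asymptotically valid analyses for general doses and outcomes. \citet{LFX2026} treat the confounders in matched sets as random and optimize over classes of their distributions.

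A second line of work uses the marginal sensitivity model of \citet{Tan2006}. It bounds a population effect and then estimates the bounds \citep{ZSB2019,DG2023}. \citet{DT2025} extend this approach to dose-response curves. \citet{Zhang2025} studies the model in which the confounder changes the odds of two doses by at most $\exp(\gamma|a-a'|)$, and bounds the average derivative effect (ADE) in closed form. For a continuous outcome, his confidence intervals are asymptotic and assume that four nuisance functions, two of them derivatives, are estimated faster than $n^{-1/4}$. The design-based tests of \citet{HSG2026} under Tan's model also use a normal approximation. We know of no earlier derivation of a finite-sample worst-case null distribution under a marginal model.

Our main result is such a distribution. In the model of \citet{Zhang2025}, the worst-case $p$-value of Kendall's, Spearman's, or any other arrangement increasing rank statistic $T$ is
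\[
P\{T(\bA,\gamma\bA+\bW)\ge t_{\mathrm{obs}}\},
\]
where the dose vector $\bA$ is held fixed and $\bW$ has independent standard Laplace entries. No optimization and no outcome model are needed. After setting up the problem (Section \ref{sec:prelim}), we place the marginal model in a larger family and determine everything that it implies about the observed data under the null (Section \ref{sec:model}). We then prove the worst-case result for the whole family and invert it to obtain confidence limits (Section \ref{sec:main}). Next we treat continuous covariates, and show that no valid test has a better error exponent than a test of this kind (Section \ref{sec:inference}). Two calculations illustrate the gains (Section \ref{sec:examples}).

Some of our ingredients are known. The Laplace law appears as a limit of group privacy guarantees in \citet{DRS2022}; see also \citet{AD2022}. Lemma \ref{lem:laplace} is a version of that fact. Comparing experiments through quantiles is due to \citet{Lehmann1988}. The coupling that we use for identically distributed units is that of \citet{YO1969}; see also \citet{Schriever1987}. That coupling does not apply when the units in a stratum differ. For that case we prove a rearrangement inequality, Lemma \ref{lem:sorting}.

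\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Unit $i=1,\dots,n$ has covariates $X_i$, a dose $A_i\in\mathcal A\subseteq\R$, an unmeasured confounder $U_i$ of any dimension, real potential outcomes $Y_i(a)$, and an observed outcome $Y_i$. Bold letters denote vectors over units. The units are divided into \emph{sets}, which may be strata or matched sets of any sizes. In statements about these $n$ units, probabilities are conditional on the covariates and the sets. We write $\mathcal D$ for the unordered doses in each set. The variables $W,W_1,W_2,\dots$ are independent of each other and of the doses and covariates, with density $e^{-|w|}/2$ and distribution function $\Lambda$. We put $\Lambda^{-1}(0)=-\infty$ and $\Lambda^{-1}(1)=\infty$.

\subsection{Hypotheses and assumptions}

\begin{assumption}[Consistency]
\label{as:consistency}
$Y_i=Y_i(A_i)$.
\end{assumption}

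\begin{assumption}[Latent ignorability and independence]
\label{as:ignorability}
Given $\bA=\mathbf a$, the pairs $(U_i,Y_i(\cdot))$ are independent, $U_i$ has a law $Q_i(\cdot\mid a_i)$, and the law of $Y_i(\cdot)$ given $U_i$ does not depend on $\mathbf a$.
\end{assumption}

This holds if units are sampled independently, $Y_i(\cdot)\indep A_i\mid X_i,U_i$, and the sets are formed from covariates and doses.

\begin{assumption}[Design]
\label{as:design}
At least one of the following holds.
\begin{enumerate}
\item[(E)] The law of $\bA$ is invariant under permutations within sets.
\item[(I)] Within a set, neither $Q_i$ nor the law of $Y_i(\cdot)$ given $U_i$ depends on $i$.
\end{enumerate}
\end{assumption}

Condition (E) holds for independent units if the sets are formed from the covariates and the units in a set share a generalized propensity score. These units may differ in every other respect. Condition (I) holds for exact matching in an i.i.d.\ sample, even if the matching uses the doses. Section \ref{sec:inference} produces (I) from continuous covariates.

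We test the hypothesis that raising the dose raises the outcome in no latent subgroup:
\[
H_0:\quad P\{Y_i(a)>y\mid U_i=u\}\ \text{ is nonincreasing in } a,\ \text{ for all } i,u,y.
\]
It contains Fisher's hypothesis of no effect, and it is a dose version of the bounded null of \citet{CDLM2023}. Under smoothness, it says that every nonnegatively weighted ADE on every event $\{Y>y\}$ is at most zero, where the weights may depend on the confounder. We write $H_\beta$ for $H_0$ applied to $Y_i(a)-\beta a$. It holds, for instance, if $Y_i'(a)\le\beta$ for all units and doses. Effects of the other sign are tested by negating the outcome.

\subsection{Rank statistics}

In each set, list the doses in increasing order of the outcomes, and call the list a \emph{word}. Ties in outcomes are broken by independent uniform variables $\xi_i$. A \emph{rank statistic} $T(\bA,\bY)$ is a function of the words.

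\begin{definition}
A rank statistic is \emph{arrangement increasing} if it does not decrease when two entries of a word are exchanged so that the larger comes later \citep{HPS1977}. It is \emph{monotone} if this holds for exchanges of adjacent entries.
\end{definition}

The statistics of Kendall, Spearman, Jonckheere--Terpstra and Wilcoxon--Mann--Whitney are arrangement increasing. So is every sum of products of an increasing score of the dose and an increasing score of the outcome rank. Any of these, computed from the units whose doses lie in a given window, is monotone. Both classes are closed under maxima, sums and increasing transformations, and their coefficients may depend on $\mathcal D$.

\section{Sensitivity model}
\label{sec:model}

With $f$ denoting conditional densities of the dose, the model of \citet{Zhang2025} is
\begin{equation}
\label{eq:model}
e^{-\gamma|a-a'|}\le\frac{f(a'\mid x,u)f(a\mid x)}{f(a\mid x,u)f(a'\mid x)}\le e^{\gamma|a-a'|}.
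\end{equation}
By Bayes' rule, the ratio in the middle is the likelihood ratio between the laws of the confounder at doses $a'$ and $a$. We use the model in that form.

\begin{assumption}[Marginal $\gamma$ sensitivity model]
\label{as:model}
$\mathcal A$ is an interval, and $Q_i(\cdot\mid a')\le e^{\gamma|a-a'|}Q_i(\cdot\mid a)$ for all $i$ and all $a,a'\in\mathcal A$.
\end{assumption}

We will work with a more general condition. A \emph{reference family} is a family of positive densities $g(z\mid a)$ on $\R$ such that $g(z\mid a')/g(z\mid a)$ is nondecreasing in $z$ whenever $a<a'$. Let $\bar G_a$ be the survival function of $g(\cdot\mid a)$.

\begin{definition}
Confounding is \emph{bounded by $g$} if, for all $i$, all $a<a'$, all $z$ and all measurable $\chi$ with values in $[0,1]$,
\begin{equation}
\label{eq:bounded}
\int\chi\,dQ_i(\cdot\mid a)\le\bar G_a(z)\quad\Longrightarrow\quad\int\chi\,dQ_i(\cdot\mid a')\le\bar G_{a'}(z).
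\end{equation}
\end{definition}

Thus no test based on $U_i$ distinguishes two doses better than a draw from $g$ does. By the Neyman--Pearson lemma, $g$ is bounded by itself.

\begin{lemma}
\label{lem:laplace}
The law of $\gamma a+W$ is a reference family that satisfies Assumption \ref{as:model}. Any confounding that satisfies Assumption \ref{as:model} is bounded by it.
\end{lemma}

The lemma uses \eqref{eq:model} at all doses between $a$ and $a'$, which is why $\mathcal A$ must be an interval. Other familiar models have their own reference families. Appendix \ref{app:model} verifies the following three.

\begin{example}[Binary and ordinal exposures]
\label{ex:ordinal}
Let $\mathcal A=\{0,\dots,J\}$, and let the ratio in \eqref{eq:model} lie in $[1/\Gamma,\Gamma]$ for adjacent doses, where $\Gamma>1$. For $J=1$ this is Tan's model. The reference is the law of $a+N+V$, where $P(N=k)\propto\Gamma^{-|k|}$ on the integers and $V$ is independent and uniform on $[-1/2,1/2)$. This is the Tulap noise of \citet{AS2018}. The reference belongs to the model.
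\end{example}

\begin{example}[Gaussian confounders]
\label{ex:gaussian}
Let $Q_i(\cdot\mid a)=N(\mu_i+b_ia,\Sigma_i)$ with $b_i^\top\Sigma_i^{-1}b_i\le\gamma^2$. The reference is $N(\gamma a,1)$, and it belongs to the model. Under joint normality the restriction reads $R^2/(1-R^2)\le\gamma^2\,\mathrm{Var}(A\mid X)$, where $R^2$ is the partial $R^2$ of the dose with the confounders used by \citet{CH2020}.
\end{example}

\begin{example}[Rosenbaum's dose model]
\label{ex:rosenbaum}
Suppose that the ratio in \eqref{eq:model} varies over $u$ by a factor of at most $e^{\gamma|a-a'|}$, as it does in the model of \citet{Rosenbaum1989}. Then confounding is bounded by the law of $\gamma a$ plus standard logistic noise. For $\gamma>0$ this reference lies outside the model, so here we obtain valid bounds but do not claim sharpness.
\end{example}

Under $H_0$, the bound passes from the confounder to the outcome. Let $S_i(y\mid a)=P(Y_i>y\mid A_i=a)$, and define
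\begin{equation}
\label{eq:h}
h_i(a,z)=\inf\{y:S_i(y\mid a)\le\bar G_a(z)\}.
\end{equation}
By the quantile transform, if $Z\sim g(\cdot\mid a)$, then $h_i(a,Z)$ has the law of $Y_i$ given $A_i=a$.

\begin{lemma}
\label{lem:outcome}
Suppose that Assumptions \ref{as:consistency}--\ref{as:ignorability} and $H_0$ hold, and that confounding is bounded by $g$. Then, for $a\le a'$ and every nondecreasing $\psi:\R\to[0,1]$,
\begin{equation}
\label{eq:outcome}
E[\psi(Y_i)\mid A_i=a]\le\bar G_a(z)\quad\Longrightarrow\quad E[\psi(Y_i)\mid A_i=a']\le\bar G_{a'}(z).
\end{equation}
In particular, $h_i(a,z)$ is nonincreasing in $a$.
\end{lemma}

For the marginal model there are no further implications.

\begin{proposition}
\label{prop:testable}
A law of $(X,A,Y)$ can be generated by a causal model that satisfies Assumptions \ref{as:consistency}, \ref{as:ignorability}, \ref{as:model} and $H_0$ given $X$ if and only if, for some version of the conditional law,
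\begin{equation}
\label{eq:testable}
\Lambda^{-1}\{P(Y>y\mid A=a,X=x)\}-\gamma a\quad\text{is nonincreasing in $a$, for all $x,y$.}
\end{equation}
\end{proposition}

Let $\widetilde\gamma$ be the infimum of the values $\gamma\ge0$ for which \eqref{eq:testable} holds. It is the least confounding that can explain the data without a positive effect. If $S=P(Y>y\mid a,x)$ is smooth, $\widetilde\gamma$ is the essential supremum of $(\partial_aS)_+/\min(S,1-S)$.

\section{Solving the worst-case problem}
\label{sec:main}

\subsection{The least favorable distribution}

\begin{theorem}
\label{thm:main}
Suppose that Assumptions \ref{as:consistency}--\ref{as:design} and $H_0$ hold, and that confounding is bounded by $g$. Let $T$ be arrangement increasing; under (I) it need only be monotone. Given $\bA$, draw $Z_i\sim g(\cdot\mid A_i)$ independently. Then, for every $t$,
\begin{equation}
\label{eq:main}
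P\{T(\bA,\bY)\ge t\mid\mathcal D\}\le P\{T(\bA,\bZ)\ge t\mid\mathcal D\}.
\end{equation}
Equality holds for all $T$ and $t$ in the model $U_i=Z_i$, $Y_i(a)=U_i$, in which the dose has no effect.
\end{theorem}

Lemma \ref{lem:laplace} now gives the result stated in the introduction.

\begin{corollary}
\label{cor:laplace}
For $T$ as in Theorem \ref{thm:main}, the maximum of $P\{T(\bA,\bY)\ge t\mid\mathcal D\}$ over all models that satisfy Assumptions \ref{as:consistency}--\ref{as:model} and $H_0$ is
\[
P\{T(\bA,\gamma\bA+\bW)\ge t\mid\mathcal D\}.
\]
\end{corollary}

Examples \ref{ex:ordinal} and \ref{ex:gaussian} give exact worst cases in the same way. To carry out the analysis, hold the doses fixed, simulate $B$ copies $T_1^*,\dots,T_B^*$ of $T(\bA,\gamma\bA+\bW)$, and report $(1+\#\{b:T_b^*\ge T\})/(B+1)$. This $p$-value is valid for every $B$. Since the worst case is the same for all statistics, one may take the maximum of many standardized statistics and calibrate it by the same simulation.

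To prove the theorem under (E), we represent the outcomes as $h_i(A_i,Z_i)$ and condition on $\bZ$. The assignment of doses then favors giving large doses to units with large $Z_i$. The difficulty is that the order of the outcomes is arbitrary and changes with the assignment. The next lemma shows that ordering the units by $Z_i$ is nevertheless the worst case.

\begin{lemma}[Sorting inequality]
\label{lem:sorting}
Let $w_i(j)\ge0$, for $1\le i,j\le n$, satisfy $w_i(j)w_{i'}(j')\ge w_i(j')w_{i'}(j)$ whenever $i<i'$ and $j<j'$. Let $y_i(j)$ be elements of a totally ordered set, nonincreasing in $j$, with $y_i(j)\ne y_{i'}(j')$ whenever $i\ne i'$. For a permutation $\pi$, put $w(\pi)=\prod_iw_i(\pi(i))$, and let $d(\pi)$ list the labels $\pi(i)$ in increasing order of $y_i(\pi(i))$. Then every arrangement increasing $\phi$ satisfies
\[
\sum_\pi w(\pi)\,\phi(d(\pi))\le\sum_\pi w(\pi)\,\phi(\pi(1),\dots,\pi(n)).
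\]
\end{lemma}

\begin{remark}
Condition (E) does not compare the outcome laws of different units. We may therefore condition on any noise $\zeta$ that is independent of the doses and confounders. Theorem \ref{thm:main} thus covers $Y_i(a)=y_i(a,U_i,\zeta)$ with $y_i$ nonincreasing in $a$, however strongly $\zeta$ correlates the outcomes across clusters, space or time. At $\gamma=0$ the procedure is the usual permutation test.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not conflict with the hardness result of \citet{ZSH2024}, which concerns the worst realized values of the confounders. Model \eqref{eq:model} restricts their distribution, because $f(a\mid x)$ is an average of $f(a\mid x,u)$. We maximize over that distribution and use the independence of the confounders across units.
\end{remark}

\subsection{Confidence limits}

Let $c_\alpha$ be the $1-\alpha$ quantile of $T(\bA,\bZ)$ given $\mathcal D$.

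\begin{corollary}
\label{cor:ci}
Assume the conditions of Theorem \ref{thm:main}, except for $H_0$.
\begin{enumerate}[(i)]
\item Let $\widehat\beta=\inf\{b:T(\bA,\bY-b\bA)\le c_\alpha\}$. Then $P(\widehat\beta\le\beta)\ge1-\alpha$ whenever $H_\beta$ holds.
\item For any fixed dose $a_0$, with probability at least $1-\alpha$,
\[
T(\bA,\bY)-T(\bA,\bY(a_0))\ge T(\bA,\bY)-c_\alpha.
\]
\item Assume (I). For each window $J$ in a countable family, let $T_J$ be a monotone statistic of the units with doses in $J$, and choose constants with $P\{T_J(\bA,\bZ)>c_J\text{ for some }J\mid\mathcal D\}\le\alpha$. With probability at least $1-\alpha$, the following holds for all $J$ and all $\beta\in\R$: if $T_J(\bA,\bY-\beta\bA)>c_J$, then $H_\beta$ fails within $J$.
\end{enumerate}
\end{corollary}

Part (i) is a lower confidence limit for the largest derivative effect. If $Y_i(a)-\theta a$ does not depend on $a$, it is a limit for the ADE $\theta$. For Kendall's statistic, $\widehat\beta$ is an order statistic of the pairwise slopes, as in \citet{Sen1968}; confounding changes only which order statistic is used. Part (ii) bounds how much of the association was caused by the exposure, with no restriction on the effects. This is an attributable effect in the sense of \citet{Rosenbaum2001}. Part (iii) locates the doses at which effects occur.

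\section{Covariate adjustment and efficiency}
\label{sec:inference}

In this section the units are i.i.d., $X\in\R^d$, and $\mathcal A$ is an open interval on which $f(a\mid x)>0$. Assumptions \ref{as:consistency}, \ref{as:ignorability} and \ref{as:model} hold given $X$, with kernel $Q(\cdot\mid a,x)$. No two units need share a generalized propensity score.

\subsection{Continuous covariates}

Let $\widetilde f(a\mid x)>0$ be a working density, and let $\rho(x)$ and $\widetilde\mu(x)$ be working predictions of the dose and the outcome. All three are fixed, or fitted on a separate sample. Take $\rho=0$ unless $\mathcal A=\R$. Choose nonnegative functions with
\[
\sum_k\omega_k(x)\,b_k(a-\rho(x))\le\widetilde f(a\mid x).
\]
Independently place each unit in set $k$ with probability $\omega_k(X)b_k(A-\rho(X))/\widetilde f(A\mid X)$, and discard it with the remaining probability.

\begin{proposition}
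\label{prop:design}
Suppose that $\log\{f(a\mid x)/\widetilde f(a\mid x)\}$ is $\eta$-Lipschitz in $a$ for every $x$. Give each retained unit the dose $A-\rho(X)$, the outcome $Y-\widetilde\mu(X)$ and the confounder $(X,U)$. Conditionally on the sets alone, these units satisfy Assumptions \ref{as:consistency}, \ref{as:ignorability} and \ref{as:design}(I), and Assumption \ref{as:model} at $\gamma+2\eta$. They satisfy $H_\beta$ whenever the original units do.
\end{proposition}

The simplest case is a location model, $\widetilde f(a\mid x)=f_0(a-\rho(x))$. There is then one set, nobody is discarded, and the procedure does not use $f_0$. One computes the rank correlation of the dose residuals with the outcome residuals and refers it to the Laplace regression with slope $\gamma+2\eta$. If $A=\rho_0(X)+N(0,\sigma^2)$, one may take $\eta=\sup|\rho-\rho_0|/\sigma^2$.

The outcome prediction may be arbitrarily wrong. If the score $\partial_a\log f$ is estimated uniformly consistently, at any rate, then for every $\epsilon>0$ the analysis at $\gamma+\epsilon$ is valid with probability tending to one over the training sample. Some assumption beyond $H_0$ is unavoidable with continuous covariates, even at $\gamma=0$ \citep{SP2020}.

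\subsection{Optimal power}

One might expect that using only ranks loses evidence. We measure evidence by the exponential rate at which the $p$-value vanishes, following \citet{Rosenbaum2015}; see \citet{HCK2024} for matched studies with doses. Suppose that $f(a\mid x)$ is known and continuous in $a$. Let $\mathcal N_\gamma$ be the set of laws of $(X,A,Y)$ that have this dose density and satisfy \eqref{eq:testable}. A possibly randomized $p$-value $p_n$ is \emph{valid} if $P_0(p_n\le t)\le t$ for all $t\in[0,1]$ and $P_0\in\mathcal N_\gamma$. Put
\[
\kappa_\gamma(P)=\inf_{P_0\in\mathcal N_\gamma}\KL(P\,\|\,P_0).
\]

\begin{theorem}
\label{thm:bahadur}
Fix $\gamma\ge0$. There are valid $p$-values $p_n^*$, each a Bonferroni combination of the $p$-values of Corollary \ref{cor:laplace} for monotone rank statistics, with the following properties. Let $P$ be any law with dose density $f$, with $E|A|<\infty$, and with finite conditional mutual information $I(A;Y\mid X)$.
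\begin{enumerate}[(i)]
\item Under $P$, $-n^{-1}\log p_n^*\to\kappa_\gamma(P)$ almost surely.
\item Any valid $p$-values $p_n$ satisfy $\limsup\,(-n^{-1}\log p_n)\le\kappa_\gamma(P)$ almost surely under $P$.
\item $\kappa_\gamma(P)>0$ if and only if $P\notin\mathcal N_\gamma$.
\end{enumerate}
\end{theorem}

The test does not depend on $P$, whereas its competitors in (ii) may be tailored to $P$ and may use the numerical outcomes. Its power tends to one for every $\gamma<\widetilde\gamma$. For $\gamma>\widetilde\gamma$, no valid test has power above its level. Hence $\widetilde\gamma$ is the largest possible design sensitivity \citep{Rosenbaum2004}, and a rank test attains it. The statistics are likelihood ratios for contingency tables, in the spirit of \citet{Hoeffding1965}, maximized over a class of rank labelings that makes them monotone.

\section{Illustrations}
\label{sec:examples}

\subsection{Matched pairs}

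Consider a pair with doses $a$ and $a'$, and let $t=\gamma|a-a'|$. The difference of two standard Laplace variables has density $(1+|w|)e^{-|w|}/4$. By Corollary \ref{cor:laplace}, the largest null probability that the higher dose goes with the higher outcome is
\[
1-\tfrac14(2+t)e^{-t}=\tfrac12+\tfrac t4+O(t^3).
\]
An analysis that conditions on the confounders must allow odds of $e^{2t}$ under \eqref{eq:model}. It therefore uses the bound $1/(1+e^{-2t})=\frac12+\frac t2+O(t^3)$. At $t=1$ the two bounds are $0.72$ and $0.88$. For small $t$, the same sign test on the same data withstands about twice the value of $\gamma$.

\subsection{The partially linear model}

Suppose that the data follow $Y=\theta A+\mu(X)+\varepsilon$, where $\varepsilon$ is independent of $(A,X)$ and has distribution function $F$ with a positive continuous density. Let $\lambda=\sup F'/\min(F,1-F)$. By Proposition \ref{prop:testable}, the data are compatible with $H_\beta$ exactly when $\beta\ge\theta-\gamma/\lambda$. Under its moment conditions, Theorem \ref{thm:bahadur} shows that every smaller $\beta$ is eventually rejected. The ADE bounds of \citet{Zhang2025} are $\theta\pm\gamma E|\varepsilon-\mathrm{median}(\varepsilon)|$, and
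\[
E|\varepsilon-\mathrm{median}(\varepsilon)|=\int\min(F,1-F)\ge1/\lambda.
\]

\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}
\hline
Standard error law & Laplace & Logistic & Normal\\
\hline
ADE bound, $E|\varepsilon|$ & $1$ & $1.39$ & $0.80$\\
Rank analysis, $1/\lambda$ & $1$ & $1$ & $0$\\
\hline
\end{tabular}
\caption{The part of the slope that can be ascribed to confounding in large samples, per unit of $\gamma$.}
\label{tab:plm}
\end{table}

The rows of Table \ref{tab:plm} concern the same parameter only when the causal slope is constant. In general the first concerns the average slope and the second the largest slope. With standard normal errors and $\theta>0$, the ADE bounds include zero once $\gamma\ge\theta\sqrt{\pi/2}$. Yet $\widetilde\gamma=\infty$: no finite $\gamma$ explains the data without a positive effect. This last conclusion rests on the tails of $F$ and may need large samples.

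\section{Discussion}
\label{sec:discussion}

Under a marginal sensitivity model, the worst-case rejection probability of a rank test is its power in a single regression model. The errors of that model are Laplace for continuous exposures and Tulap for binary or ordinal ones. Theorem \ref{thm:main} also offers a form of calibration. If a benchmark variable has a known law given the dose that forms a reference family, the theorem gives the exact $p$-value under the assumption that the confounder is no more informative about the dose than the benchmark.

The results have limits. They assume confounders that are independent across units, and they do not cover statistics that compare outcomes across sets, such as the signed rank statistic. They give no confidence interval for the ADE when effects vary freely. Without a restriction on the outcome tails, no informative finite-sample interval for such a mean exists \citep{BS1956}. Finally, the test of Theorem \ref{thm:bahadur} establishes what is attainable and is not designed for computation. We have not studied numerically how close a maximum of a few standard rank statistics comes to it.

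\appendix

\section{Proof of results in Section \ref{sec:model}}
\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
For $a<a'$, the log likelihood ratio $|z-\gamma a|-|z-\gamma a'|$ is nondecreasing in $z$ and at most $\gamma(a'-a)$ in absolute value. This proves the first claim.

Let $p(a)=\int\chi\,dQ_i(\cdot\mid a)$. Apply Assumption \ref{as:model} to $\chi$ and to $1-\chi$. Either $p$ is identically $0$ or $1$, in which case \eqref{eq:bounded} is trivial, or both $\log p$ and $\log(1-p)$ are $\gamma$-Lipschitz. In the second case $p$ is locally Lipschitz and $|p'|\le\gamma\min(p,1-p)$ almost everywhere. The derivative of $\Lambda^{-1}$ at $p$ is $1/\min(p,1-p)$, so $\Lambda^{-1}\{p(a)\}$ is $\gamma$-Lipschitz on the interval $\mathcal A$. Since $\bar G_a(z)=\Lambda(\gamma a-z)$, this gives \eqref{eq:bounded}.
\end{proof}

\begin{proof}[Verification of the examples]
Keep the notation $p(a)$. In Example \ref{ex:ordinal}, $p(a+1)\le r(p(a))$, where $r(p)=\min\{\Gamma p,1-(1-p)/\Gamma\}$ is increasing. The ratio $g(z\mid a+1)/g(z\mid a)$ equals $1/\Gamma$ below $a+1/2$ and $\Gamma$ above it. So $g$ is a reference family in the model, and $\bar G_{a+1}=r(\bar G_a)$. Iterating gives \eqref{eq:bounded}.

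In Example \ref{ex:gaussian}, the most powerful test of $Q_i(\cdot\mid a)$ against $Q_i(\cdot\mid a')$ at level $\Phi(\gamma a-z)$ has power at most $\Phi(\gamma a'-z)$, where $\Phi$ is the normal distribution function.

In Example \ref{ex:rosenbaum}, let $r_-$ and $r_+$ be the infimum and supremum over $u$ of the ratio in \eqref{eq:model}. Then $p(a')\le r_+p(a)$ and $1-p(a')\ge r_-\{1-p(a)\}$. Hence $\mathrm{logit}\,p(a')\le\mathrm{logit}\,p(a)+\gamma(a'-a)$, which is \eqref{eq:bounded} for logistic noise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outcome}]
Let $\chi(u)=E[\psi(Y_i(a))\mid U_i=u]$. By Assumptions \ref{as:consistency} and \ref{as:ignorability}, $E[\psi(Y_i)\mid A_i=a]=\int\chi\,dQ_i(\cdot\mid a)$. By the same assumptions and $H_0$,
\[
E[\psi(Y_i)\mid A_i=a']=\int E[\psi(Y_i(a'))\mid U_i=u]\,Q_i(du\mid a')\le\int\chi\,dQ_i(\cdot\mid a').
\]
Now \eqref{eq:outcome} follows from \eqref{eq:bounded}. Taking $\psi$ to be the indicator of $(y,\infty)$ shows that the set in \eqref{eq:h} grows with $a$. Its infimum therefore does not increase.
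\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:testable}]
For the Laplace reference, \eqref{eq:testable} is equivalent to \eqref{eq:outcome} for all indicators of half-lines $(y,\infty)$. So it is necessary, by Lemmas \ref{lem:laplace} and \ref{lem:outcome}.

Conversely, assume \eqref{eq:testable} and define $h(a,x,z)$ by \eqref{eq:h} for each $x$. Then $h$ is nonincreasing in $a$. Draw $(X,A)$ from its given law, and put $U=\gamma A+W$ and $Y(a)=h(a,X,U)$. Latent ignorability holds because the potential outcomes are functions of $(X,U)$. Assumption \ref{as:model} holds by Lemma \ref{lem:laplace}, and $H_0$ holds by the monotonicity of $h$. The quantile transform shows that $Y(A)$ has the required conditional law.
\end{proof}

\section{Proof of results in Section \ref{sec:main}}
\label{app:main}

\subsection{The sorting inequality}

\begin{proof}[Proof of Lemma \ref{lem:sorting}]
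We interpolate between the two words, one label at a time. Let $B_k=\{i:\pi(i)\ge k\}$. Define a word $d_k(\pi)$ as follows. Place the units in increasing order of $y_i(\min\{\pi(i),k\})$. At the position of each unit outside $B_k$, write its label $\pi(i)$. Fill the positions of the units in $B_k$, from left to right, with the labels $\pi(i)$, $i\in B_k$, taken in increasing order of $i$. Then $d_n(\pi)=d(\pi)$ and $d_1(\pi)=(\pi(1),\dots,\pi(n))$. It suffices to show, for $k<n$, that
\begin{equation}
\label{eq:step}
\sum_\pi w(\pi)\phi(d_{k+1}(\pi))\le\sum_\pi w(\pi)\phi(d_k(\pi)).
\end{equation}
Define an intermediate word $e_k(\pi)$ by placing the units as for $d_k$ and filling the positions as for $d_{k+1}$. Thus the units are ordered by $y_i(\min\{\pi(i),k\})$, and only the labels larger than $k$ are rewritten in order of unit index.

\emph{Step 1: from $d_{k+1}$ to $e_k$.} Call a label low if it is at most $k$, and high otherwise. The low labels appear in the same relative order in both words, and so do the high labels. Passing from $d_{k+1}$ to $e_k$ leaves the values of the units with low labels unchanged. It replaces $y_i(k+1)$ by $y_i(k)\ge y_i(k+1)$ for the other units. So each low label has no more high labels before it in $e_k$ than in $d_{k+1}$. Taking the low labels from left to right, we can therefore turn $d_{k+1}$ into $e_k$ by moving each one leftwards past high labels. Every such exchange puts the larger label later. Hence $\phi(d_{k+1}(\pi))\le\phi(e_k(\pi))$ for every $\pi$.

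\emph{Step 2: from $e_k$ to $d_k$.} Divide the permutations into classes by fixing two things: the unit that receives each label smaller than $k$, and the sequence $v=(v_1,\dots,v_{n-k})$ of high labels in order of unit index. Within a class, $B_k=\{i_1<\dots<i_s\}$ is fixed, with $s=n-k+1$. The class consists of $\pi_1,\dots,\pi_s$, where $\pi_r$ gives the label $k$ to $i_r$ and gives $v$, in order, to the other units of $B_k$.

The placement of the units by $y_i(\min\{\pi(i),k\})$ is the same throughout the class. Let $c_r$ be the word that has the labels smaller than $k$ at their own positions, the label $k$ at the $r$th position belonging to $B_k$, and $v$ in the remaining positions. Let $\tau(r)$ be the rank of $y_{i_r}(k)$ among $y_{i_1}(k),\dots,y_{i_s}(k)$. Then
\[
d_k(\pi_r)=c_r,\qquad e_k(\pi_r)=c_{\tau(r)}.
\]
The permutations $\pi_r$ and $\pi_{r+1}$ differ only in that $(i_r,i_{r+1})$ receive $(k,v_r)$ in the first and $(v_r,k)$ in the second. Since $k<v_r$, the assumption on the weights gives $w(\pi_r)\ge w(\pi_{r+1})$. Likewise, $c_r$ arises from $c_{r+1}$ by exchanging $v_r$ and $k$ so that $v_r$ comes later. Thus $\phi(c_r)\ge\phi(c_{r+1})$. Both sequences are nonincreasing, so the rearrangement inequality gives
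\[
\sum_rw(\pi_r)\phi(c_{\tau(r)})\le\sum_rw(\pi_r)\phi(c_r).
\]
Summing over the classes and using Step 1 proves \eqref{eq:step}.
\end{proof}

\subsection{The least favorable distribution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claim of equality is immediate, since $\bY=\bZ$ in the stated model. We prove \eqref{eq:main}.

\emph{Under (E).} Condition on $\mathcal D$, and label the doses in each set in nondecreasing order as $a_1,a_2,\dots$. We may take $A_i=a_{\pi(i)}$, where the sets have independent uniform permutations $\pi$. Draw $Z_i\sim g(\cdot\mid A_i)$ independently and put $Y_i=h_i(A_i,Z_i)$. By Assumption \ref{as:ignorability} and \eqref{eq:h}, this reproduces the joint law of $(\bA,\bY)$.

Now condition also on $\bZ$ and on the tie-breakers. The permutations remain independent across sets, and by Bayes' rule each has probabilities proportional to $\prod_ig(Z_i\mid a_{\pi(i)})$. Renumber the units of a set in increasing order of $Z_i$. The weights $w_i(j)=g(Z_i\mid a_j)$ satisfy the condition of Lemma \ref{lem:sorting}, because $g$ has monotone likelihood ratios. Let $y_i(j)=(h_i(a_j,Z_i),\xi_i)$, ordered lexicographically. These values are nonincreasing in $j$ by Lemma \ref{lem:outcome}, and they differ across units almost surely.

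The indicator of $\{T\ge t\}$ is an arrangement increasing function of the word of labels in each set. The word $d(\pi)$ lists the labels in order of the outcomes, and $(\pi(1),\pi(2),\dots)$ lists them in order of $\bZ$. Apply Lemma \ref{lem:sorting} to one set at a time, holding the permutations of the other sets fixed. This gives \eqref{eq:main} conditionally on $\bZ$ and the tie-breakers. Averaging over them completes this case.

\emph{Under (I).} Condition on $\bA$, and consider one set. Its units share the function
\[
\bar F_a(y,s)=P(Y_i>y\mid A_i=a)+(1-s)P(Y_i=y\mid A_i=a).
\]
The variables $\bar F_{A_i}(Y_i,\xi_i)$ are independent and uniform. Define $Z_i$ by
\begin{equation}
\label{eq:pivot}
\bar G_{A_i}(Z_i)=\bar F_{A_i}(Y_i,\xi_i).
\end{equation}
Then $\bZ$ has the law in the theorem. Suppose that $A_i\le A_j$ and that $i$ precedes $j$ in the outcome order. The function $\bar F_a$ is nonincreasing in the lexicographic order, and $\bar F_a(y,s)$ is the mean of a nondecreasing function of the outcome with values in $[0,1]$. By \eqref{eq:outcome} and \eqref{eq:pivot},
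\[
\bar G_{A_j}(Z_j)=\bar F_{A_j}(Y_j,\xi_j)\le\bar F_{A_j}(Y_i,\xi_i)\le\bar G_{A_j}(Z_i).
\]
Hence $Z_i<Z_j$ almost surely.

Start from the outcome order, and repeatedly exchange adjacent units that are out of order with respect to $\bZ$. Each pair is exchanged at most once, so just before its exchange it is still in outcome order. By the preceding paragraph, the earlier unit of such a pair has the strictly larger dose. No exchange decreases a monotone statistic, and so
\begin{equation}
\label{eq:pathwise}
T(\bA,\bY)\le T(\bA,\bZ)\quad\text{almost surely.}
\end{equation}
The law of the right side given $\bA$ depends only on $\mathcal D$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
For (i), apply Theorem \ref{thm:main} to the potential outcomes $Y_i(a)-\beta a$. For (ii), apply it to the constant potential outcomes $a\mapsto Y_i(a_0)$. For (iii), note that the variables $Z_i$ in \eqref{eq:pivot} have the reference law whether or not any hypothesis is true. They do not change when $\bY$ is replaced by $\bY-\beta\bA$. On the single event that they are distinct, the proof of \eqref{eq:pathwise} gives $T_J(\bA,\bY-\beta\bA)\le T_J(\bA,\bZ)$ for every $J$ and $\beta$ such that $H_\beta$ holds within $J$.
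\end{proof}

\section{Proof of results in Section \ref{sec:inference}}
\label{app:inference}

\subsection{Continuous covariates}

\begin{proof}[Proof of Proposition \ref{prop:design}]
Write $r=f/\widetilde f$ and $\widetilde A=A-\rho(X)$. On the event that a unit is placed in set $k$, the law of $(\widetilde A,X,U)$ is $b_k(e)\,de\,\nu_e(dx,du)$, where
\[
\nu_e(dx,du)=\omega_k(x)\,r(e+\rho(x)\mid x)\,P(dx)\,Q(du\mid e+\rho(x),x).
\]
For $\delta=|e-e'|$ we have $\nu_{e'}\le\exp\{(\gamma+\eta)\delta\}\nu_e$. The total masses do not involve $Q$, so they are within a factor $\exp(\eta\delta)$ of each other. If set $k$ has positive probability, they are all positive and finite. The normalized measures are the laws of $(X,U)$ given $\widetilde A=e$ and the set, and they satisfy Assumption \ref{as:model} at $\gamma+2\eta$.

The new potential outcomes are $Y(e+\rho(X))-\widetilde\mu(X)$. Given $(X,U)$, they are independent of the dose and of the placement, and they inherit $H_\beta$. The units are i.i.d.\ and are placed independently, so Assumptions \ref{as:ignorability} and \ref{as:design}(I) follow.
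\end{proof}

\subsection{Construction of the optimal test}

We define a test for each resolution $m\ge1$. Let $c_m(a)$ be $2^{-m}\lfloor2^ma\rfloor$, truncated to $[-m,m]$. Its values form a finite grid.

\emph{Sets.} Let $b_1=0,b_2,\dots$ enumerate the nonnegative right-continuous step functions with rational values, finitely many rational breakpoints, and compact support in $\mathcal A$. Let $j_m(x)$ be the first $j\le m$ that maximizes $\int b_j$ subject to $b_j\le f(\cdot\mid x)$. By continuity the constraint can be checked at rational doses, so $j_m$ is measurable. Continuity also gives $\int b_{j_m(x)}\to1$.

Partition $\R^d$ into finitely many cells $C$ according to $j_1(x),\dots,j_m(x)$ and the values of $c_m$ on the coordinates of $x$. These partitions are nested and generate the Borel sets. Retain each unit with probability $b_{j_m(X)}(A)/f(A\mid X)$, and let the retained units in each cell form a set. This is the design of Proposition \ref{prop:design} with $\eta=0$. The probability $\epsilon_m$ of discarding a unit tends to zero.

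\emph{Statistic.} Write $c_i=c_m(A_i)$. Call labels $\ell_i\in\{1,\dots,m\}$ \emph{admissible} if $\ell_i\le\ell_j$ whenever $i$ and $j$ share a set, $c_i\ge c_j$, and $i$ precedes $j$ in the outcome order. A labeling gives a table of counts $N(C,c,\ell)$. Let $R$ be the number of entries of this table, which depends on $m$ but not on $n$.

Let $\mathcal Q$ be the set of conditional laws $q(\ell\mid C,c)$ that satisfy \eqref{eq:testable} on the grid. It is compact and contains the uniform law. It is convex because $p\mapsto\Lambda(\Lambda^{-1}(p)+t)$ is concave for $t\ge0$; indeed, the derivative of this map is $\exp(|z|-|z+t|)$ at $z=\Lambda^{-1}(p)$. Define
\[
\Dev(N)=\max_{q}\sum N\log q-\max_{q\in\mathcal Q}\sum N\log q,
\]
where the first maximum is over all conditional laws. Let $T_m$ be the largest value of $\Dev(N)$ over admissible labelings.

The statistic $T_m$ is monotone. Suppose that $i$ immediately precedes $j$ and $A_i>A_j$, and exchange them. If $c_i=c_j$, the word of rounded doses is unchanged, and so is $T_m$. If $c_i>c_j$, the exchange removes the constraint $\ell_i\le\ell_j$ and adds none.

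Let $p_{n,m}$ be the $p$-value of Corollary \ref{cor:laplace} for $T_m$, and put
\[
p_n^*=\min\Big\{1,\ \min_{m\le n}m(m+1)\,p_{n,m}\Big\}.
\]
This is valid by Propositions \ref{prop:testable} and \ref{prop:design}, Corollary \ref{cor:laplace}, and the union bound.

\subsection{Helper lemmas}

\begin{lemma}
\label{lem:tail}
For $n\ge2$,
\[
\log p_{n,m}\le-T_m+\gamma\sum_{i=1}^n|A_i-c_i|+2R\log(n+1)+R\log(nm)+2.
\]
\end{lemma}

\begin{proof}
Fix the doses and the sets. The joint density of the variables $\gamma A_i+W_i$ is at most $\exp(\gamma\sum|A_i-c_i|)$ times that of $Z_i=\gamma c_i+W_i$. It remains to bound the tail of $T_m$ when the outcomes are these $Z_i$. We use a compression argument \citep{LW1986}.

Given an admissible labeling, choose from each nonempty entry of its table the unit with the smallest $Z_i$. Let $\mathcal J$ be the set of chosen units, and define
\[
h(C,c,z)=\max\{\ell_j:\ j\in\mathcal J,\ C_j=C,\ c_j\ge c,\ Z_j\le z\},
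\]
where $C_j$ is the cell of unit $j$ and an empty maximum is $1$. Then $h(C_i,c_i,Z_i)=\ell_i$ for every retained unit. The inequality $\ge$ comes from the unit chosen from the entry of $i$, and $\le$ comes from admissibility. There are at most $(n+1)^R$ possibilities for $\mathcal J$ and its labels.

Fix one possibility and condition on $Z_j$, $j\in\mathcal J$. Now $h$ is fixed and nonincreasing in $c$. For the other units, the values $h(C_i,c_i,Z_i)$ are independent with a conditional law $q_h(\cdot\mid C_i,c_i)$. This law lies in $\mathcal Q$, by Lemmas \ref{lem:laplace} and \ref{lem:outcome}. Let $N'$ be the table of these units. Any one value of $N'$ has probability at most one under its own maximum likelihood fit. Its probability under $q_h$ is therefore at most $\exp\{-\Dev(N')\}$. Hence
\[
P\{\Dev(N')\ge t\}\le(n+1)^Re^{-t}.
\]

Finally, we restore the at most $R$ chosen units. The first maximum in $\Dev$ cannot increase. If $q\in\mathcal Q$ attains the second maximum for $N'$, then $(1-1/n)q+1/(nm)$ belongs to $\mathcal Q$. Using it for $N$ shows that the second maximum falls by at most $R\log(nm)-n\log(1-1/n)$. So $\Dev(N)\le\Dev(N')+R\log(nm)+2$. A union bound over the possibilities finishes the proof.
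\end{proof}

\begin{lemma}
\label{lem:alternative}
For $P$ as in Theorem \ref{thm:bahadur}, almost surely,
\[
\liminf_{m\to\infty}\ \liminf_{n\to\infty}\ T_m/n\ge\kappa_\gamma(P).
\]
\end{lemma}

\begin{proof}
Divide $\R$ into $M$ ordered intervals, and let $L$ be the index of the interval that contains $Y$. For $m\ge M$, the labels $L_i$ are admissible. Their table, divided by $n$, converges almost surely to a table $\nu$. The function $\Dev$ is homogeneous of degree one. It is lower semicontinuous because $\mathcal Q$ is compact. Therefore
\[
\liminf_nT_m/n\ge\Dev(\nu).
\]
Let $\Delta$ indicate retention, let $C$ be the cell of $X$, let $c=c_m(A)$, and let $H$ denote conditional entropy. Use the conditional law of $L$ given $(C,c)$ in the first maximum. This shows that, for some $q\in\mathcal Q$,
\begin{equation}
\label{eq:dev}
\Dev(\nu)\ge E[-\Delta\log q(L\mid C,c)]-H(L\mid C,c).
\end{equation}
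Moving the mass of $q$ on labels above $M$ to the label $M$ preserves \eqref{eq:testable} and \eqref{eq:dev}. So we may take $q$ to be supported on $\{1,\dots,M\}$. For $0<\delta<1$, put $q_\delta=(1-\delta)q+\delta/M$ on this support. Then $q_\delta\in\mathcal Q$, and
\begin{equation}
\label{eq:smooth}
E[-\log q_\delta(L\mid C,c)]\le E[-\Delta\log q(L\mid C,c)]-\log(1-\delta)+\epsilon_m\log(M/\delta).
\end{equation}

We next build a law $P_0\in\mathcal N_\gamma$ from $q_\delta$. By the construction \eqref{eq:h}, $q_\delta(\cdot\mid C,c)$ is the law of $h(C,c,\gamma c+W)$ for some $h$ that is nonincreasing in $c$. Draw $(X,A)$ as under $P$, and let $U=\gamma A+W$. Given $X$, and independently of $(A,U)$, draw $\zeta_\ell$ from the law under $P$ of $Y$ given $X$ and $L=\ell$. If that label has conditional probability zero, let $\zeta_\ell$ be a fixed point of the $\ell$th interval. Put
\[
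Y(a)=\zeta_{h(C,\,c_m(a),\,U)}.
\]
Since $\zeta_1<\dots<\zeta_M$, this is nonincreasing in $a$. The resulting observed law $P_0$ therefore lies in $\mathcal N_\gamma$. Comparing Laplace densities gives
\[
P_0(L=\ell\mid A,X)\ge e^{-\gamma|A-c|}\,q_\delta(\ell\mid C,c).
\]
By the chain rule for relative entropy,
\[
\KL(P\,\|\,P_0)\le E[-\log q_\delta(L\mid C,c)]+\gamma E|A-c|-H(L\mid A,X)+I(A;Y\mid X,L).
\]
Together with \eqref{eq:dev} and \eqref{eq:smooth}, this yields
\begin{align*}
\kappa_\gamma(P)\le{}&\Dev(\nu)+\{H(L\mid C,c)-H(L\mid A,X)\}+\gamma E|A-c|+\epsilon_m\log(M/\delta)\\
&-\log(1-\delta)+I(A;Y\mid X,L).
\end{align*}
Let $m\to\infty$. The term in braces vanishes by martingale convergence, $E|A-c|\to0$ by dominated convergence, and $\epsilon_m\to0$. Then let $\delta\to0$. Finally, refine the intervals along nested partitions that generate the Borel sets. Relative entropy is continuous along increasing $\sigma$-fields, so $I(A;L\mid X)\to I(A;Y\mid X)<\infty$. Hence $I(A;Y\mid X,L)=I(A;Y\mid X)-I(A;L\mid X)\to0$.
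\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:bahadur}]
Part (ii) is the classical argument of \citet{Raghavachari1970}. Take $P_0\in\mathcal N_\gamma$ with $D=\KL(P\,\|\,P_0)<\infty$, and let $\mathcal L_n$ be the likelihood ratio of the sample. For $\epsilon>0$, validity gives
\[
P\{p_n\le e^{-n(D+2\epsilon)},\ \mathcal L_n\le e^{n(D+\epsilon)}\}\le e^{n(D+\epsilon)}P_0\{p_n\le e^{-n(D+2\epsilon)}\}\le e^{-n\epsilon}.
\]
The strong law and the Borel--Cantelli lemma give $\limsup\,(-n^{-1}\log p_n)\le D$. Now let $D$ decrease to $\kappa_\gamma(P)$.

For (i), Lemma \ref{lem:tail} and the strong law show that, for each $m$, almost surely,
\[
\liminf_n\,(-n^{-1}\log p_n^*)\ge\liminf_nT_m/n-\gamma E|A-c_m(A)|.
\]
Let $m\to\infty$ and use Lemma \ref{lem:alternative}. Part (ii) supplies the matching upper bound.

For (iii), $\kappa_\gamma(P)=0$ if $P\in\mathcal N_\gamma$. Conversely, suppose that $\kappa_\gamma(P)=0$, and choose $P_k\in\mathcal N_\gamma$ with $\sum_k\KL(P\,\|\,P_k)<\infty$. By the chain rule and Pinsker's inequality, $P_k(\cdot\mid a,x)\to P(\cdot\mid a,x)$ in total variation for $P$-almost every $(a,x)$. Let $h_k(a,x,z)$ be the function \eqref{eq:h} for $P_k$, and let $h=\limsup_kh_k$. Then $h$ is measurable and nonincreasing in $a$.

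At each $(a,x)$ where the laws converge, their quantiles converge at almost every level. So $h(a,x,\cdot)$ is finite, and $h(a,x,\gamma a+W)$ has law $P(\cdot\mid a,x)$. For almost every $x$, these doses $a$ are dense in the open interval $\mathcal A$. By monotonicity, $h(a,x,z)$ is then finite for all $a$ and $z$. The model $U=\gamma A+W$, $Y(a)=h(a,X,U)$ generates $P$ and satisfies $H_0$. By Proposition \ref{prop:testable}, $P\in\mathcal N_\gamma$.
\end{proof}

\end{document}
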